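# A short explicit construction of finite models for the triguarded fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every satisfiable sentence of the triguarded fragment has a model of doubly exponential size. Satisfiability is N2ExpTime-complete, and NExpTime-complete for bounded arity. We give a new proof that defines the finite model directly. Its elements are *cards*, each consisting of a name and a short table. The only combinatorial fact needed is that $k-1$ cards, each mentioning at most $k+1$ names, cannot mention $k^2$ names. The proof uses no normal form, no probability and no finite model theorem for another logic.

## 1. Introduction

### The logic and the theorem

Signatures consist of constants and relation symbols of any arity. The *triguarded fragment* TGF contains the atoms $R(\bar t)$, $c=c'$, $x=c$, $c=x$ and $x=x$, where $c,c'$ are constants. It is closed under Boolean connectives. If $\theta$ is in TGF, then so is $\exists\bar y\,\theta$, provided that

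* **(Q1)** $\theta$ has at most two free variables, or
* **(Q2)** $\theta=\gamma\wedge\chi$, where the *guard* $\gamma$ is a relational atom containing all free variables of $\chi$.

We read $\forall\bar y\,\theta$ as $\neg\exists\bar y\,\neg\theta$, and $\forall\bar y(\gamma\to\chi)$ as $\neg\exists\bar y(\gamma\wedge\neg\chi)$. A permitted equality has at most one variable, so equality guards fall under (Q1). This is the logic of Kieroński, Rudolph and Šimkus [KRŠ], whose main theorem is the following.

**Theorem 1.**

1. Let $\varphi$ be a satisfiable TGF sentence of length $n\ge2$, and let $k$ be the maximum of 2 and the arities in $\varphi$. Then $\varphi$ has a model of size $2^{n^{O(k)}}$, hence of size $2^{2^{O(n\log n)}}$.
2. Satisfiability and finite satisfiability coincide for TGF. The problem is N2ExpTime-complete, and NExpTime-complete under any fixed positive bound on arities.
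3. There are satisfiable TGF sentences of length $O(\ell^2)$ all of whose models have at least $2^{2^\ell}$ elements.

### Previous proofs

Rudolph and Šimkus [RŠ] proved the complexity bounds using mosaics, following work on constant-free variants by Kazakov [K] and by Bourhis, Morak and Pieris [BMP]. Kieroński and Rudolph [KR] proved the doubly exponential model property, and [KRŠ] gives a corrected proof. That proof glues together copies of a finite model of a guarded sentence. It therefore rests on the finite model theorem for the guarded fragment, due to Grädel [Gr] and, with the required size bound, to Bárány, Gottlob and Otto [BGO].

The simplest earlier proof that we know is Fiuk's [F], which builds on Gurevich and Shelah [GS]. It puts the sentence in normal form, extracts a family of types witnessing satisfiability, generates a random structure, and estimates the probability that the result is a model. It gives the bound $2^{2^{O(n\log n)}}$, stated there for equality-free TGF. A further argument with hash functions derandomises the method.

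### What is new

The contribution is the construction in Section 2, a complete proof of Theorem 1(1) from first principles. Compared with [F]:

* There is no normal form or intermediate satisfiability criterion. We work with the given sentence and any model of it.
* The random process and its analysis are replaced by one definition and the choice of an unused name. Witnesses are written down explicitly, so there is nothing to derandomise.
* Unguarded pairs, constants and the atoms $x=c$ are handled by the same construction.

The upper complexity bounds follow by guessing a model. So does the NP bound on data complexity from [KRŠ] (Section 3). Section 4 proves the lower bounds. The only external results used are the standard hardness of tiling and 3-colouring, and they are used only for lower bounds. We do not reprove the finer size estimates for the guarded fragment in [F], or the results of [KRŠ] on Datalog and on variants of TGF.

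Several ideas have precedents. Prescribing types for small sets so as to obtain an extension property is the plan of [GS, F]. Letting a dominating element decide the facts about a tuple is the role of the paradoxical tournaments of Fiuk, Kieroński and Michielini [FKM], and is in the spirit of Gödel's construction [Gö]. Elements that encode the requirement they fulfil occur in the explicit graphs of Blass and Rossman [BR] and in the term models of [BGO]. Lemma 3 is the usual back-and-forth argument for guarded logic [ABN].

## 2. The finite model

Fix $\varphi,n,k$ as in Theorem 1(1), and a model $\mathfrak A\models\varphi$ with domain $A$. Let $C\subseteq A$ be the set of values of the constants of $\varphi$, and put $U=A\setminus C$.

Let $\Phi$ be the set of subformulas of $\varphi$, treating each block $\exists\bar y$ as one operator. Write $\operatorname{fv}(\psi)$ for the set of free variables of $\psi$. Every $\psi\in\Phi$ has at most $k$ free variables: they are all free in the body of the nearest enclosing block, and this body satisfies (Q1) or (Q2). If there is no enclosing block, $\psi$ is a sentence.

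### 2.1 A finite pool of representatives

We consider maps $g\colon X\to U$, where $X$ is a finite set of new objects, disjoint from $A$. **Every such map is tacitly extended by the identity on $C$.** We write composition as juxtaposition. For $g,h\colon X\to U$, write $g\equiv h$ if

$$\mathfrak A\models\psi[gs]\iff\mathfrak A\models\psi[hs]\qquad\text{for all }\psi\in\Phi\text{ and all }s\colon\operatorname{fv}(\psi)\to X\cup C.$$

The case $|X|=1$ defines $a\equiv a'$ for elements of $U$. Clearly $g\equiv h$ implies $gu\equiv hu$ for every $u\colon Y\to X$. In particular, equivalent maps have equivalent restrictions, and equivalent values at each point.

The maps $\{1,\dots,k\}\to U$ fall into at most $2^{n(k+|C|)^k}$ classes. Choose one map from each class, and let $P\subseteq U$ be the union of their ranges. Then $|P|\le k\,2^{n(k+|C|)^k}$. By padding smaller domains we obtain:

$$\text{every map }X\to U\text{ with }|X|\le k\text{ is equivalent to a map }X\to P.\tag{1}$$

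### 2.2 Cards and charts

A **name** is a pair $m=(p,i)\in P\times\{1,\dots,k^2\}$. Its *default value* is $\pi(m)=p$.

A **card** $b$ is a pair consisting of a name $\nu(b)$ and a *table* $f_b$. A table is a partial map from names to $P$, with at most $k$ entries, such that $f_b(m)\equiv\pi(m)$ for every $m$ in its domain. We say that $b$ *lists* the names in this domain. Different cards may have the same name.

Fix a linear order on the finite set of all cards. A **leader** of a set $Y$ of cards is a member of $Y$ that lists the names of all members of $Y$, including its own. Define $g_Y\colon Y\to P$ by

$$g_Y(y)=\begin{cases}f_b(\nu(y))&\text{if $b$ is the first leader of $Y$,}\\ \pi(\nu(y))&\text{if $Y$ has no leader.}\end{cases}$$

In both cases,

$$g_Y(y)\equiv\pi(\nu(y)).\tag{2}$$

The map $g_Y$ proposes a tuple of $\mathfrak A$ for $Y$ to imitate. Proposals for different sets may conflict, and we use only sets within which they agree.

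A **chart** is a map $h\colon X\to U$, where $X$ is a set of at most $k$ cards, such that

* **(a)** cards with the same name have the same value under $h$;
* **(b)** $h|_Y\equiv g_Y$ for every $Y\subseteq X$.

**Lemma 2.**

1. Restrictions of charts are charts. Any two charts are equivalent on the intersection of their domains.
2. Every set of at most two cards is the domain of a chart.
3. If $h\colon X\to U$ is a chart, $|X|<k$ and $a\in U$, then there is a card $b\notin X$ such that $h\cup\{b\mapsto a\}$ is a chart.

*Proof.* Part 1 is immediate from the definition.

For part 2, let $|X|\le2$ and take $h=g_X$. It satisfies (a). Condition (b) is trivial for $Y=X$ and $Y=\emptyset$, and follows from (2) for singletons.

For part 3, use (1) to choose $p\in P$ with $p\equiv a$. Each card of $X$ has one name and lists at most $k$ names. Since

$$(k-1)(k+1)<k^2,$$

some name $m=(p,i)$ is neither the name of a card of $X$ nor listed by one. Define $f\colon\nu(X)\cup\{m\}\to U$ by

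$$f(\nu(x))=h(x)\quad(x\in X),\qquad f(m)=a.$$

This is well defined by (a). It sends each name to an element equivalent to its default value. For $m$ this holds by the choice of $p$. For $\nu(x)$ it holds because $h(x)\equiv g_{\{x\}}(x)\equiv\pi(\nu(x))$.

By (1), choose $f'\equiv f$ with values in $P$. Then $f'$ is a table, so $b=(m,f')$ is a card. Its name shows that $b\notin X$.

The map $h'=h\cup\{b\mapsto a\}$ equals $f\nu$ on $X\cup\{b\}$, so it satisfies (a). For (b), let $Y\subseteq X\cup\{b\}$. If $b\notin Y$, use the fact that $h$ is a chart. If $b\in Y$, then $b$ is a leader of $Y$. It is the only leader, because no card of $X$ lists $m$. Hence

$$g_Y=(f'\nu)|_Y\equiv(f\nu)|_Y=h'|_Y.\qquad\square$$

### 2.3 The structure

Let $B$ consist of $C$ and all cards. It is nonempty: if $C=\emptyset$, then $U$ and hence $P$ are nonempty. A chart with domain $X$ **covers** a tuple or an assignment if all values of that tuple or assignment lie in $X\cup C$.

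Define $\mathfrak B$ on $B$ by interpreting the constants as in $\mathfrak A$ and putting

$$R^{\mathfrak B}=\{\bar b:\ \text{some chart $h$ covers $\bar b$ and }h(\bar b)\in R^{\mathfrak A}\}.$$

**Lemma 3.** If $\psi\in\Phi$ and a chart $h$ covers $s\colon\operatorname{fv}(\psi)\to B$, then

$$\mathfrak B\models\psi[s]\iff\mathfrak A\models\psi[hs].$$

*Proof.* By Lemma 2(1), the right-hand side does not depend on which covering chart is used. Together with the definition of $R^{\mathfrak B}$, this proves the claim for relational atoms. The permitted equalities keep their truth values because $h$ fixes $C$ and sends cards outside $C$.

We continue by induction. Boolean connectives are immediate. Let $\psi=\exists\bar y\,\theta$.

($\Rightarrow$) Suppose $\mathfrak B\models\theta[s']$, where $s'$ extends $s$ to $\operatorname{fv}(\theta)$. Some chart $h'$ covers $s'$. In case (Q1) this is Lemma 2(2). In case (Q2) the guard is true under $s'$ and contains all free variables of $\theta$, so the definition of $\mathfrak B$ supplies $h'$. By induction $\mathfrak A\models\theta[h's']$, and so $\mathfrak A\models\psi[h's]$. Both $h$ and $h'$ cover $s$, so $\mathfrak A\models\psi[hs]$.

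($\Leftarrow$) Suppose $\mathfrak A\models\theta[t]$, where $t$ extends $hs$ to $\operatorname{fv}(\theta)$. Restrict $h$ to the cards in the range of $s$. Then treat the variables $y\in\operatorname{fv}(\theta)\setminus\operatorname{fv}(\psi)$ one at a time.

* If $t(y)\in C$, assign $t(y)$ to $y$.
* Otherwise, use Lemma 2(3) to add to the chart a card with value $t(y)$, and assign this card to $y$.

Before each step fewer than $k$ variables have been assigned, so the chart has fewer than $k$ cards, as required. We obtain an extension $s'$ of $s$ and a chart $h'$ covering it, with $h's'=t$. By induction $\mathfrak B\models\theta[s']$, so $\mathfrak B\models\psi[s]$. $\square$

**Proof of Theorem 1(1).** Apply Lemma 3 to $\varphi$ and the empty chart. This gives $\mathfrak B\models\varphi$. There are $k^2|P|$ names and at most $(k^2|P|^2+1)^k$ tables, so

$$|B|\le|C|+(k^2|P|^2+1)^{k+1}.\tag{3}$$

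Since $|P|\le k\,2^{n(k+|C|)^k}$ and $k,|C|\le n$, this is at most $2^{n^{O(k)}}$. $\square$

The proof shows where the two restrictions of TGF are used. Lemma 2(2) stops at pairs because proposals are only guaranteed to agree on single cards. The atom $x=y$ is excluded because charts need not be injective.

## 3. Upper complexity bounds

Let $L=2^{n^{O(k)}}$ be the bound just proved. Guess a structure with at most $L$ elements. Evaluate each subformula, bottom-up, on all of its at most $L^k$ assignments. This takes time polynomial in $n$ and $L^k$, that is, time $2^{n^{O(k)}}$. Thus satisfiability is in N2ExpTime, and in NExpTime for bounded arity. It coincides with finite satisfiability by Theorem 1(1).

The same construction gives the data complexity.

**Corollary 4.** Fix a TGF sentence $\varphi$. Let $\delta$ be a conjunction of ground literals over the relation symbols of $\varphi$ and arbitrary constants. If $\varphi\wedge\delta$ is satisfiable, it has a model of size polynomial in $|\delta|$. Deciding this, given $\delta$, is in NP, and is NP-complete for some $\varphi$.

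*Proof.* By adding tautologies $\forall\bar x(R(\bar x)\to R(\bar x))$, assume that for each relation symbol $R$ the set $\Phi$ contains an atom $R(\bar x)$ with distinct variables.

Let $\mathfrak A\models\varphi\wedge\delta$. Run the construction for $\varphi$ alone, but add to $P$ all elements of $U$ denoted by constants of $\delta$. Property (1) still holds, so $\mathfrak B\models\varphi$. By (3), $|B|$ is polynomial in $|\delta|$.

Interpret a new constant $d$ by $d^{\mathfrak A}$ if this lies in $C$, and otherwise by the card $((d^{\mathfrak A},1),\emptyset)$. These cards list nothing, so no set of them has a leader. Hence $\pi\nu$ is a chart on any set of at most $k$ of them. Lemma 3, applied to the atoms $R(\bar x)$, shows that ground relational atoms keep their truth values. Two constants are equal in $\mathfrak B$ exactly when they are equal in $\mathfrak A$. So $\mathfrak B\models\delta$, and the argument also applies if distinct constants are required to denote distinct elements.

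Membership in NP follows by guessing the model. For hardness, let $\delta$ list the edges of a graph, and let $\varphi$ say, with two variables, that three unary predicates form a proper colouring. $\square$

## 4. Lower bounds

As in [RŠ], we reduce from tiling and use two constants to address the digits of a long counter. No equality is needed.

An instance consists of a finite set $D$ of tiles, relations $H,V\subseteq D^2$, and a nonempty word $w_0\dots w_{\ell-1}$ over $D$. A *solution of side $M$* is a map $\tau\colon\mathbb Z_M^2\to D$ such that $\tau(i,0)=w_i$ for $i<\ell$ and, for all $i,j$,

$$(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V.$$

Deciding whether a solution exists is NExpTime-hard for $M=2^\ell$ and N2ExpTime-hard for $M=2^{2^\ell}$. This is the standard simulation of Turing machines by torus tilings [BGG, Section 6.1].

### From coordinates to tilings

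Suppose each element encodes a position in $\mathbb Z_M^2$. Suppose also that, for $d=1,2$, we have quantifier-free formulas $\mathrm{Eq}^d(x,y)$ and $\mathrm{Suc}^d(x,y)$. The first says that $x$ and $y$ have the same $d$-th coordinate. The second says that the $d$-th coordinate of $y$ is that of $x$ plus one, modulo $M$. Put

$$\mathrm{Right}=\mathrm{Suc}^1\wedge\mathrm{Eq}^2,\qquad\mathrm{Up}=\mathrm{Eq}^1\wedge\mathrm{Suc}^2.$$

With unary predicates $T_t$ for $t\in D$, the following statements need only (Q1).

1. Every element has exactly one tile, and elements with equal positions have equal tiles.
2. $\forall x\exists y\,\mathrm{Right}(x,y)$ and $\forall x\exists y\,\mathrm{Up}(x,y)$.
3. The pair of tiles of $x,y$ lies in $H$ if $\mathrm{Right}(x,y)$, and in $V$ if $\mathrm{Up}(x,y)$.
4. $\exists x\,I_0(x)$, where $I_{\ell-1}(x)=T_{w_{\ell-1}}(x)$ and, for $i<\ell-1$,
$$I_i(x)=T_{w_i}(x)\wedge\exists y\,(\mathrm{Right}(x,y)\wedge I_{i+1}(y)).$$

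In a model, every position is occupied by statement 2. Statements 1 and 3 then give a tiling of the torus. By statement 4, a translate of this tiling is a solution. Conversely, a solution makes all four statements true on the domain $\mathbb Z_M^2$, with each element encoding itself. It remains to supply the coordinates.

### Side $2^\ell$

Encode each coordinate in binary by $\ell$ unary predicates. The formula $\mathrm{Eq}^d$ compares the digits. The formula $\mathrm{Suc}^d$ says that a digit differs between $x$ and $y$ exactly when all less significant digits of $x$ are 1. Both have length $O(\ell^2)$. This proves NExpTime-hardness with unary predicates only.

### Side $2^{2^\ell}$

Use constants $0,1$, and a separate copy of the following predicates and axioms for each coordinate. The digits of the coordinate of $x$ are the truth values of $\mathrm{Bit}(x,u)$ for $u\in\{0,1\}^\ell$, in lexicographic order with the most significant first. For $u\in\{0,1\}^j$, the *$u$-block* consists of the digits whose address begins with $u$.

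For $0\le j\le\ell$, take predicates $G_j,E_j,W_j,S_j$ of arity $j+2$, and write $\bar v=(x,y,z_1,\dots,z_j)$. The axioms are $\forall xy\,G_0(x,y)$ and the guarded sentences $\forall\bar v\,(G_j(\bar v)\to\chi_j)$. For $j<\ell$, the formula $\chi_j$ is the conjunction of

$$\begin{aligned}
&G_{j+1}(\bar v,0)\wedge G_{j+1}(\bar v,1),\\
&E_j(\bar v)\leftrightarrow\big(E_{j+1}(\bar v,0)\wedge E_{j+1}(\bar v,1)\big),\\
&W_j(\bar v)\leftrightarrow\big(W_{j+1}(\bar v,0)\wedge W_{j+1}(\bar v,1)\big),\\
&S_j(\bar v)\leftrightarrow\big((E_{j+1}(\bar v,0)\wedge S_{j+1}(\bar v,1))\vee(S_{j+1}(\bar v,0)\wedge W_{j+1}(\bar v,1))\big).
\end{aligned}$$

The formula $\chi_\ell$ is the conjunction of

$$\begin{aligned}
&E_\ell(\bar v)\leftrightarrow(\mathrm{Bit}(x,\bar z)\leftrightarrow\mathrm{Bit}(y,\bar z)),\\
&W_\ell(\bar v)\leftrightarrow(\mathrm{Bit}(x,\bar z)\wedge\neg\mathrm{Bit}(y,\bar z)),\\
&S_\ell(\bar v)\leftrightarrow(\neg\mathrm{Bit}(x,\bar z)\wedge\mathrm{Bit}(y,\bar z)).
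\end{aligned}$$

In any model, $G_j(x,y,u)$ holds for all $x,y$ and all $u\in\{0,1\}^j$. Downward induction on $j$ then gives:

* $E_j(x,y,u)$ holds exactly when the $u$-blocks of $x$ and $y$ are equal.
* $W_j(x,y,u)$ holds exactly when the $u$-block of $x$ is all ones and that of $y$ is all zeros.
* $S_j(x,y,u)$ holds exactly when the $u$-block of $y$, read as an integer, is that of $x$ plus one.

So we may take $\mathrm{Eq}=E_0$ and $\mathrm{Suc}=S_0\vee W_0$.

These axioms can be satisfied on the domain $\mathbb Z_M^2$ with each element encoding itself. Interpret $0,1$ by distinct elements, $\mathrm{Bit}$ by the digits of the coordinate, and each $G_j$ by the full relation. Then define $E_j,W_j,S_j$ by the displayed equivalences, from $j=\ell$ downwards.

The reduction takes polynomial time, which completes the proof of Theorem 1(2). With a single tile and $H=V=D^2$, the resulting sentence is satisfiable and has length $O(\ell^2)$. All $M^2$ positions are occupied in each of its models. This proves Theorem 1(3). $\square$
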